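\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fP}{\mathfrak{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of Campagna's theorem]{A short proof of Campagna's theorem on singular $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
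Let $S$ consist of the primes $p\equiv 1 \pmod 3$. Using Deuring's reduction and lifting theorems, Campagna showed that a singular modulus which is an $S$-unit must be a unit. By a theorem of Bilu, Habegger and K\"uhne it follows that there is none. We give short proofs of both steps. The first needs only the $p$-power torsion of an ordinary elliptic curve. The second becomes a pigeonhole argument in the class group, with no height bounds, Gross--Zagier formulas or machine computation.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A \emph{singular modulus} is the $j$-invariant of a complex elliptic curve with complex multiplication. These numbers are algebraic integers, and the primes dividing them have received much attention since the work of Gross and Zagier \cite{GZ}. In answer to a question of Masser, Habegger \cite{Hab} proved that only finitely many of them can be units. Bilu, Habegger and K\"uhne then removed all possible exceptions.

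\begin{thm}[Theorem 1.1 in \cite{BHK}]\label{units}
A singular modulus is never an algebraic unit.
\end{thm}

Their proof combines a count of quadratic forms with lower bounds for Faltings heights, and treats the discriminants of absolute value below $10^{15}$ with the help of a computer. Li \cite{Li} found a second proof, of a more general statement. It rests on formulas for CM values of higher Green functions, due to Gross, Kohnen and Zagier and extended by later authors.

The same question makes sense for $S$-units. For a finite set of primes $S$, Herrero, Menares and Rivera-Letelier \cite{HMR} proved that only finitely many singular moduli are $S$-units. Campagna's main theorem concerns an infinite set.

\begin{thm}[Theorem 1.2 in \cite{Cam}]\label{main}
Put $S=\{p \text{ prime}: p\equiv 1 \pmod 3\}$. Every singular modulus that is an $S$-unit is a unit.
\end{thm}

The two theorems together give

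\begin{cor}[Corollary 1.3 in \cite{Cam}]\label{maincor}
For this set $S$, a singular modulus is never an $S$-unit.
\end{cor}

We prove all three statements, for arbitrary orders, from textbook facts.

The proof of Theorem \ref{main} in \cite{Cam} uses Deuring's description of the endomorphism ring of a reduced CM curve, in both the ordinary and the supersingular case, and his lifting bijection for ordinary invariants. The recent analogue for Drinfeld modules \cite{BPP} follows the same route. We keep Campagna's plan of reducing modulo primes, and his observation that the primes $2,3,5$ play a special role \cite[Claim 3.1, Remark 4.3]{Cam}. But we only ever look at ordinary reductions, and for these one short lemma suffices. Quaternion orders, liftings and conductors drop out of the argument.

The larger saving is in Theorem \ref{units}. If a singular modulus is a unit, the same lemma shows that $2$ and $5$ split in its CM field. Its conjugates are then joined by many isogenies of small degree, and two invariants joined by such an isogeny cannot both be close to $0$. So few conjugates are small, and their product is too large for a unit. The idea of counting the conjugates near $0$ comes from \cite{Hab,BHK}, and the use of fixed split primes to control the distribution of CM points goes back to Linnik \cite{Lin}. As far as we know, the resulting proof is new.

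Section \ref{prelim} lists the facts we quote and proves the lemma on ordinary reduction. Theorem \ref{main} is proved in Section \ref{proofmain}, independently of what follows it. Section \ref{proofunits} contains the proof of Theorem \ref{units}. In Section \ref{last} we apply the lemma to the difference $j-1728$.

\section{PRELIMINARIES AND NOTATION}\label{prelim}

By a \emph{prime above $p$} we mean a maximal ideal $\fP\ni p$ of the ring of all algebraic integers. Its residue field is $\Fbar_p$. A nonzero algebraic integer is an \emph{$S$-unit} if every prime containing it lies above an element of $S$. It is a unit if no prime contains it.

Throughout, $j$ is a singular modulus, $\Oc$ is the endomorphism ring of a complex elliptic curve with invariant $j$, and $K=\Oc\otimes\Q$. We write $\Cl(\Oc)$ for the group of classes of proper (equivalently, locally principal) fractional $\Oc$-ideals, and $h$ for its order. Besides the basic properties of the modular function $j(\tau)$, we use the following facts.

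\begin{enumerate}
\item[(F1)] The number $j$ is an algebraic integer of degree $h$. Its conjugates are the invariants $j(\fa)$ of the lattices $\fa$, for $[\fa]\in\Cl(\Oc)$ \cite[Theorem 11.1, Proposition 13.2]{Cox}.
\item[(F2)] For each prime $\fP$ there is an elliptic curve over a number field with invariant $j$ and good reduction at $\fP$. Reduction of its endomorphisms is an injective ring homomorphism \cite[II.6.4, II.4.4]{Sil2}.
\item[(F3)] Let $C$ be an elliptic curve over $\Fbar_p$. Every endomorphism of $C$ satisfies a monic quadratic equation over $\Z$. If $C$ has a point of order $p$, then $C[p^r]\cong\Z/p^r\Z$ for all $r$ \cite[III.6.2, III.6.4]{Sil1}.
\item[(F4)] For odd $p$, an elliptic curve $y^2=f(x)$ over $\Fbar_p$, with $f$ cubic, has a point of order $p$ if and only if the coefficient of $x^{p-1}$ in $f^{(p-1)/2}$ is nonzero \cite[V.3.1(a), V.4.1(a)]{Sil1}.
\end{enumerate}

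The next lemma is the easy part of Deuring's theory \cite{Deu}. We include its standard proof.

\begin{lem}\label{ordinary}
Let $\fP$ be a prime above $p$, and let $C/\Fbar_p$ be an elliptic curve with invariant $j \bmod \fP$. If $C$ has a point of order $p$, then $p$ splits in $K$ and $\End(C)\otimes\Q\cong K$.
\end{lem}

\begin{proof}
By (F3), the action on the groups $C[p^r]$ gives a ring homomorphism $\End(C)\to\Z_p$. It is injective, because a nonzero endomorphism has finite kernel. The curve $C$ is isomorphic to the reduction in (F2), so we obtain
\[
K\subseteq \End(C)\otimes\Q\subseteq\Q_p .
\]
Hence $p$ splits in $K$. If the middle ring contained some $\alpha\notin K$, it would contain a primitive element of the number field $K[\alpha]$. That element has degree greater than $2$, contrary to (F3).
\end{proof}

\begin{cor}\label{split}
Let $p\in\{2,5\}$. If $j\notin\fP$ for some prime $\fP$ above $p$, then $p$ splits in $K$.
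\end{cor}

\begin{proof}
We exhibit a curve to which Lemma \ref{ordinary} applies. For $p=2$, write $j\bmod\fP=b^{-2}$. The curve $y^2+xy=x^3+b^2$ has this invariant, and its point $(0,b)$ has order $2$. For $p=5$, take a curve $y^2=x^3+Ax+B$ with invariant $j\bmod\fP$. Then $A\neq0$, and the coefficient in (F4) is $2A$.
\end{proof}

\section{PROOF OF THEOREM \ref{main}}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $j$ be an $S$-unit. As $2\notin S$, Corollary \ref{split} shows that $2$ splits in $K$. Suppose that $j$ lies in a prime above some $p\in S$. The curve $C\colon y^2=x^3+1$ over $\Fbar_p$ has invariant $0$, and its coefficient in (F4) is
\[
\binom{(p-1)/2}{(p-1)/3}\not\equiv 0\pmod p .
\]
So $\End(C)\otimes\Q\cong K$ by Lemma \ref{ordinary}. Multiplying $x$ by a primitive cube root of unity is an automorphism of $C$ of order $3$, whence $K=\Q(\sqrt{-3})$. But $2$ is inert in this field. Therefore $j$ lies in no prime at all, and it is a unit.
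\end{proof}

\section{PROOF OF THEOREM \ref{units}}\label{proofunits}

If $j$ is a unit, then $2$ and $5$ split in $K$ by Corollary \ref{split}. Theorem \ref{units}, and with it Corollary \ref{maincor}, therefore follows from

\begin{prop}\label{norm}
If $2$ and $5$ split in $K$, then $|N_{\Q(j)/\Q}(j)|>(9/8)^{3h/2}$.
\end{prop}

We first bound the modular function from below. Let $\rho=e^{\pi i/3}$, and let $\dist$ be the hyperbolic distance on the upper half-plane, so that
\begin{equation}\label{distance}
\sinh\frac{\dist(z,w)}2=\frac{|z-w|}{2\sqrt{\Im z\,\Im w}},\qquad
\cosh\frac{\dist(z,w)}2=\frac{|z-\overline w|}{2\sqrt{\Im z\,\Im w}} .
\end{equation}
Multiplying these two formulas gives
\[
u(\tau):=\sqrt3\,\sinh\dist(\tau,\rho)=\frac{|\tau^2-\tau+1|}{\Im\tau}.
\]
Let $T$ be the ideal triangle with vertices $0,1,\infty$, sides included. The map $R(\tau)=1-1/\tau$ is a rotation of order $3$ about $\rho$. It permutes the vertices of $T$ cyclically and preserves $u(\tau)$ and $j(\tau)$. The triangle is the union of the three rotations of the fundamental domain
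\[
\{\tau: 0\leq\Re\tau\leq1,\ |\tau|\geq1,\ |\tau-1|\geq1\}.
\]
Hence $T$ meets every $\mathrm{SL}_2(\Z)$-orbit, and the only zero of $j(\tau)$ in $T$ is the triple zero at $\rho$. The following is a global form of the local estimate in \cite[Proposition 2.2]{BLP}, with a different constant.

\begin{lem}\label{lower}
For $\tau\in T$ we have $|j(\tau)|^{1/3}\geq 12\,u(\tau)$.
\end{lem}

\begin{proof}
Write $y=\Im\tau$. The function
\[
\log\frac{u(\tau)^3}{|j(\tau)|}=\log\left|\frac{(\tau^2-\tau+1)^3}{j(\tau)}\right|-3\log y
\]
is smooth on $T$, including at $\rho$, and its Laplacian is $3/y^2>0$. It tends to $-\infty$ at the vertex $\infty$, hence at all three vertices. It therefore attains its maximum on a side of $T$, and by rotation on the imaginary axis. Both $j(iy)$ and $u(iy)=\sqrt{1+(y-1/y)^2}$ are invariant under $y\mapsto1/y$. So it is enough to treat $\tau=iy$ with $y\geq1$.

With $q=e^{-2\pi y}$, put
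\[
g(y)=j(iy)^{1/3}=q^{-1/3}\Bigl(1+240\sum_{m\geq1}\sigma_3(m)q^m\Bigr)\prod_{m\geq1}(1-q^m)^{-8}.
\]
This is a series in the functions $e^{-2\pi(m-1/3)y}$, $m\geq0$, with nonnegative coefficients. Thus $g''\geq(2\pi/3)^2g\geq4g>0$. Moreover $g(1)=12$, and $g'(1)=0$ because $g(1/y)=g(y)$. By convexity $g\geq12$, so $g''\geq48$. For $y\geq1$ we have $0\leq y-1/y\leq2(y-1)$, and therefore
\[
g(y)\geq12\bigl(1+2(y-1)^2\bigr)\geq12\sqrt{1+4(y-1)^2}\geq12\,u(iy).\qedhere
\]
\end{proof}

For a lattice $\Lambda\subset\C$ we measure the closeness of $j(\Lambda)$ to $0$ by
\[
\nu(\Lambda)=144\,|j(\Lambda)|^{-2/3}\in(0,\infty].
\]

\begin{lem}\label{repulsion}
Let $\Lambda'\subset\Lambda$ be lattices such that $\Lambda/\Lambda'$ is cyclic of order $n$. If $2$ or $5$ divides $n$, then $\min\{\nu(\Lambda),\nu(\Lambda')\}\leq n$.
\end{lem}

\begin{proof}
Choose bases of $\Lambda$ and $\Lambda'$ whose ratios $\tau$ and $\tau'$ lie in $T$. Then $\tau'=\gamma\tau$, where $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is an integer matrix with determinant $n$ and $\gcd(a,b,c,d)=1$. Put
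\[
\beta=a\rho+b-\rho(c\rho+d)=(a-c-d)\rho+(b+c)\in\Z[\rho].
\]
If $\beta=0$, then $a=c+d$, $b=-c$ and $n=c^2+cd+d^2$ with $\gcd(c,d)=1$. Such a number is divisible by neither $2$ nor $5$. Hence $\beta\neq0$, and so $|\beta|\geq1$. By \eqref{distance},
\[
\sinh\frac{\dist(\gamma\rho,\rho)}2=\frac{|\beta|}{\sqrt{3n}}\geq\frac1{\sqrt{3n}} .
\]
Since $\gamma$ is an isometry, $\dist(\gamma\rho,\rho)\leq\dist(\rho,\tau)+\dist(\tau',\rho)$. One of the two summands is at least half of the left side, so $\max\{u(\tau),u(\tau')\}\geq n^{-1/2}$. Now apply Lemma \ref{lower}.
\end{proof}

Next we produce isogenies between the conjugates of $j$. For proper fractional $\Oc$-ideals $\fb$ and $\fb'$, let $\lambda$ be the least positive rational number with $\lambda\fb'\subseteq\fb$. By minimality $\fb/\lambda\fb'$ is cyclic; call its order $n(\fb,\fb')$. By the elementary divisor theorem this number is symmetric in $\fb$ and $\fb'$. Its $p$-part depends only on the completions of $\fb$ and $\fb'$ at $p$. As proper ideals are locally principal, $n(\fa\fb,\fa\fb')=n(\fb,\fb')$ for every proper $\fa$.

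When $p$ does not divide the conductor of $\Oc$, the ideals in the next lemma are just powers of a prime ideal above $p$. The general case reflects the familiar shape of the $p$-isogeny graph \cite{Koh}.

\begin{lem}\label{ideals}
Let $p$ split in $K$ and let $k\geq1$. There are $2k$ proper fractional $\Oc$-ideals, equal to $\Oc$ locally away from $p$, any two of which satisfy
\[
n(\fb,\fb')\in\{p,p^2,\dots,p^{2k+1}\}.
\]
\end{lem}

\begin{proof}
Let $v$ be the $p$-adic valuation and $e$ the valuation of the conductor of $\Oc$. Inside $K\otimes\Q_p=\Q_p\times\Q_p$, the completion of $\Oc$ is
\[
\Oc_p=\{(x,y)\in\Z_p\times\Z_p: x\equiv y \bmod p^e\}.
\]
For $t\in\Q_p^\times$, let $\fb_t$ be the proper ideal equal to $(t,1)\Oc_p$ at $p$ and to $\Oc$ elsewhere. Suppose that $s=t'/t$ lies in $\Z_p$, as we may after exchanging $t$ and $t'$. The least integer $r$ with $p^r(s,1)\in\Oc_p$ is $r=\max\{0,e-v(s-1)\}$, and
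\[
n(\fb_t,\fb_{t'})=p^{2r+v(s)} .
\]

If $e>k$, take $t=1+p^{e-k}a$ with $0\leq a<p^k$. This gives $p^k\geq2k$ values. For two distinct ones, $v(s)=0$ and $1\leq r\leq k$.

If $e\leq k$, take $t=p^ma$ with $0\leq m\leq2(k-e)+1$, $1\leq a\leq p^e$ and $p\nmid a$. The number of values is
\[
2(k-e+1)\varphi(p^e)\geq2(k-e+1)\max\{e,1\}\geq2k .
\]
For two distinct ones, $2r+v(s)\leq2e+2(k-e)+1=2k+1$. This exponent is positive: if $v(s)=0$, then $s\not\equiv1\bmod p^e$ and so $r\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{norm}]
Since $2$ splits, $K\neq\Q(\sqrt{-3})$, so no conjugate of $j$ is $0$. Let $P(x)$ be the proportion of classes $[\fa]\in\Cl(\Oc)$ with $\nu(\fa)>x$.

\begin{claim}\label{pigeonhole}
Let $B$ be a nonempty finite set of proper fractional $\Oc$-ideals. Suppose that for all distinct $\fb,\fb'\in B$ the number $n(\fb,\fb')$ is at most $x$ and is divisible by $2$ or $5$. Then $P(x)\leq1/\#B$.
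\end{claim}

To see this, count the pairs $([\fa],\fb)\in\Cl(\Oc)\times B$ with $\nu(\fa\fb)>x$. Each $\fb$ occurs in exactly $hP(x)$ pairs. By Lemma \ref{repulsion}, each of the $h$ classes $[\fa]$ occurs in at most one. This proves the claim.

Apply the claim to the ideals given by Lemma \ref{ideals} for $p=2$ and $k=1,2,3$. We get
\[
P(8)\leq\tfrac12,\qquad P(32)\leq\tfrac14,\qquad P(128)\leq\tfrac16 .
\]
For $k\geq1$, multiply the $2(k+2)$ ideals given by the lemma for $p=2$ by the $2k$ ideals given for $p=5$. For any two of these $4k(k+2)$ products, $n(\fb,\fb')$ exceeds $1$ and divides $2^{2k+5}5^{2k+1}=160\cdot100^k$. Hence
\[
P(160\cdot100^k)\leq\frac1{4k(k+2)} .
\]
The function $P$ is nonincreasing, $160\cdot100=128\cdot125$, and $\sum_{k\geq1}\frac1{4k(k+2)}=\frac3{16}$. Therefore
\begin{align*}
\frac1h\sum_{[\fa]\in\Cl(\Oc)}\log\nu(\fa)
&\leq\log8+\int_8^\infty P(x)\,\frac{dx}x\\
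&\leq\log8+\Bigl(\frac12+\frac14\Bigr)\log4+\frac16\log125+\frac3{16}\log100\\
&=\log\bigl(16\cdot10^{7/8}\bigr)<\log128,
\end{align*}
where the last step is $10^7<8^8$. By (F1), the left side equals
\[
\log144-\frac2{3h}\log|N_{\Q(j)/\Q}(j)| .
\]
Since $144/128=9/8$, the proposition follows.
\end{proof}

\section{THE CASE $j-1728$}\label{last}

The argument of Section \ref{proofmain} also gives Campagna's companion result.

\begin{thm}[Theorem 6.1 in \cite{Cam}]
Put $S'=\{p \text{ prime}: p\equiv1\pmod 4\}$. Whenever $j-1728$ is an $S'$-unit, it is a unit.
\end{thm}

\begin{proof}
As $1728$ is even and $2\notin S'$, no prime above $2$ contains $j$. So $2$ splits in $K$. Suppose that $j-1728$ lies in a prime above $p\in S'$. The curve $y^2=x^3+x$ over $\Fbar_p$ has invariant $1728$, and its coefficient in (F4) is $\binom{(p-1)/2}{(p-1)/4}\not\equiv0\pmod p$. It has the automorphism $(x,y)\mapsto(-x,\sqrt{-1}\,y)$ of order $4$, so $K=\Q(i)$ by Lemma \ref{ordinary}. This is impossible, because $2$ ramifies in $\Q(i)$.
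\end{proof}

That $j-1728$ is never a unit is a case of Li's theorem \cite{Li}, which we do not reprove here.

\end{document}
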